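\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{exam}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conj}{Conjecture}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\bigskip}

\begin{document}

\title{\Large\bf Lower bound theorems for graphs without degenerate cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\medskip
\noindent{\bf Abstract}

{\small We use Gromov's combinatorial notion of rigidity to bound from below the
number of edges of a graph with no $k$-degenerate vertex cut. In particular, a
graph with $n\geq 4$ vertices and fewer than $(8n-14)/3$ edges has a cut which
induces a forest. This improves the earlier bound $(19n-28)/8$, but does not
reach the conjectured $3n-6$. For every $k$ we find the exact density threshold
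for separating two prescribed vertices. We also prove that the least edge
density of large graphs without a $k$-degenerate cut is
$k/2+(1+o(1))\sqrt{2k}$.}

\bigskip
\hrule

\section{Introduction}

A {\em cut} of a graph is a set of vertices whose deletion leaves a disconnected
graph. A set of vertices is {\em $k$-degenerate} if each of its non-empty subsets
induces a subgraph with a vertex of degree at most $k$. The $0$-degenerate cuts
are the independent ones. The $1$-degenerate cuts induce forests, and are called
{\em forest cuts}. How many edges must an $n$-vertex graph have if it has no
$k$-degenerate cut? Chen and Yu \cite{cy} proved that the answer for $k=0$ is
$2n-3$. Chernyshev, Rauch and Rautenbach \cite{crr} conjectured that the answer
for $k=1$ is $3n-6$, the number of edges of a triangulated $2$-sphere. (See
Conjecture \ref{FCC} in Section 8.)

Towards this conjecture, the lower bound $(11n-18)/5$ was obtained in
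\cite{crr}. Botler et al.\ \cite{bo} raised it to $(9n-15)/4$, and Bogdanov et
al.\ \cite{bn} to $(19n-28)/8$, which is the best bound we know of. The last
paper also shows that fewer than $(80n-134)/31$ edges force a bipartite cut. For
general $k$, let $\lambda_k$ be the supremum of the numbers $\lambda$ such that
every sufficiently large graph with $n$ vertices and fewer than $\lambda n$ edges
has a $k$-degenerate cut. Hartel, Rauch and Rautenbach \cite{hrr} proved that
$\lambda_2\geq 27/10$ and $\lambda_k\geq k/2+\Omega(\sqrt{k})$. A construction of
Aubian et al.\ \cite{ab} gives $\lambda_k\leq(1+o(1))k/2$.

Our starting point is the proof of the lower bound theorem for normal
pseudomanifolds by Bagchi and Datta \cite{bd}. Following Gromov \cite{gv}, they
replace the rigidity of frameworks by a count: once a facet is held fixed, every
set $A$ of other vertices has to meet at least $q\,|A|$ edges. This condition is
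stronger than a bound on the total number of edges. Unlike such a bound, it can
be checked piece by piece, and it passes from the vertex links to the whole
complex with $q$ increased by one. We prove a counterpart in which cuts take the
place of links. If every cut of a graph contains a subgraph which satisfies a
strict form of Gromov's count with parameter $q$, then the graph satisfies the
count with parameter $q+2$ (Theorem \ref{RIG}). It is important here that $q$
need not be an integer.

Gromov's notion is the appropriate one for this problem. We show that the forest
cut conjecture is equivalent to the $3$-rigidity, in his sense, of all graphs
without a forest cut. On the other hand, such a graph need not be generically
rigid in $\mathbb{R}^3$.

The results are the following.
\begin{itemize}
\item A graph with $n\geq4$ vertices and fewer than $(8n-14)/3$ edges has a
forest cut. With fewer than $3n-6$ edges, it has a cut in which each component
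contains at most one cycle. Moreover,
$\lambda_k\geq\frac{k+5}{2}-\frac1{k+2}$ for all $k$, so that
$\lambda_2\geq13/4$. (Theorem \ref{LBT}.)
\item The number $\frac{k+5}{2}-\frac1{k+2}$ is the exact threshold for
separating two prescribed vertices by a $k$-degenerate set. (Theorem \ref{SEP}
and Example \ref{EX}.)
\item $\lambda_k=k/2+(1+o(1))\sqrt{2k}$. The same holds for cuts of chromatic
number less than $k$, which is the problem studied in \cite{ab}. (Theorem
\ref{ASY}.)
\end{itemize}
The last two statements settle the problem for prescribed pairs, and the
second-order asymptotics of the general problem. We do not settle the forest cut
conjecture. The first statement raises the coefficient from $19/8$ to $8/3$,
against the conjectured $3$. It does prove the conjecture for all graphs of
maximum degree at most five with at least $29$ vertices.

Some further ingredients come from earlier work. Chen and Yu \cite{cy} grow one
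side of a cut by contracting edges at a fixed vertex. Clinch et al.\ \cite{cl}
choose the edge by a rigidity argument, and so prove that graphs which are
flexible in the plane have independent cuts. The device of solving the problem on
a set of low potential, and then replacing this set by a small gadget, is taken
from the work of Kostochka and Yancey \cite{ky} on colour-critical graphs. Our
examples for large $k$ are built from cliques with sparse connections, as are
those of \cite{ab}.

Section 2 contains the definitions. The main work is done in Section 3, where we
find cuts in graphs with a fixed set of anchors. Section 4 applies this to pairs
of vertices, and Section 5 deduces the rigidity theorem and the lower bounds. In
Section 6 we glue graphs along a clique. This gives the equivalence mentioned
above and the upper bound for $\lambda_k$. The matching lower bound is proved in
Section 7, by a discharging argument which does not use rigidity. The last
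section lists what remains open.

\section{Preliminaries}

All graphs are finite and simple. For a set $A$ of vertices of a graph $G$, we
write $G[A]$ for the induced subgraph, $e(A)$ for the number of edges inside $A$,
and $m(A)$ for the number of edges which {\em meet} $A$, i.e., have at least one
end in $A$. By $N(A)$ we denote the set of vertices outside $A$ with a neighbour
in $A$. If $A\neq\emptyset$ and $A\cup N(A)\neq V(G)$, then $N(A)$ is a cut. The
empty set is a cut of every disconnected graph.

The following is the definition of \cite{gv,bd}, with an arbitrary set of $t$
vertices in place of a facet.

\begin{defn}
{\rm A graph is {\em $(\lambda,t)$-rigid} if $m(A)\geq\lambda|A|$ for every set
$A$ which misses at least $t$ of its vertices.}
\end{defn}

\begin{defn}
{\rm Let $q\geq0$ be real. A non-empty graph $K$ is {\em $q$-braced} if every
non-empty set $T\subseteq V(K)$ meets at least $q|T|+1$ edges of $K$.}
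\end{defn}

Throughout, we put
$$
q_k=\frac{k+1}{2}-\frac{1}{k+2}.
$$
Thus $q_0=0$, $q_1=2/3$ and $q_2=5/4$.

\begin{lemma}\label{BR}
$(a)$ A graph of minimum degree at least $k+1$ is $q_k$-braced.
$(b)$ A cycle of length at least $g$ is $(1-1/g)$-braced.
$(c)$ A connected graph with more than one cycle has a $1$-braced subgraph.
\end{lemma}

\begin{pf}
$(a)$ Let $|T|=t\geq1$. Then $m(T)\geq t(k+1)/2=q_kt+t/(k+2)$, which suffices
when $t\geq k+2$. For $t\leq k+1$ we have
$$
m(T)\geq t(k+1)-\binom t2=q_kt+\frac{t}{k+2}+\frac{t(k+2-t)}{2}\geq q_kt+1,
$$
because $t/2\geq 1/(k+2)$.

$(b)$ A non-empty proper subset $T$ of the cycle meets at least $|T|+1$ edges.
The whole vertex set $T$ meets $|T|\geq(1-1/g)|T|+1$ edges.

$(c)$ The graph has more edges than vertices. Among its subgraphs with this
property, let $K$ have the fewest vertices. For non-empty $T\subseteq V(K)$, the
graph $K-T$ has at most $|V(K)|-|T|$ edges. So $T$ meets at least $|T|+1$ edges
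of $K$.
\end{pf}

In particular, a set of vertices which contains no $q_k$-braced subgraph is
$k$-degenerate.

\begin{defn}
{\rm A pair $(q,s)$, with $q\geq0$ real and $s$ an integer, is {\em suitable} if
$s\geq q+1$ and $\binom s2<qs+1$.}
\end{defn}

The pairs $(q,\lceil q\rceil+1)$ and $(q_k,k+1)$ are suitable. The function
$\frac{j-1}{2}-\frac1j$ increases with $j$. Hence, if $(q,s)$ is suitable, then
$\binom j2<qj+1$ for $1\leq j\leq s$, and so every $q$-braced graph has more than
$s$ vertices.

\section{Cuts in rooted graphs}

In this section $(q,s)$ is a fixed suitable pair. A {\em rooted graph} is a
triple $(H,B,x)$, where $H$ is a graph, $B\subseteq V(H)$ is a set of {\em
anchors}, and $x\notin B$ is a vertex. The vertices in
$U=V(H)\setminus(B\cup\{x\})$ are {\em free}. The {\em potential} of a set
$W\subseteq U$ is
$$
\phi(W)=(q+2)|W|+s-\bigl(e(W\cup\{x\}\cup B)-e(B)\bigr).
$$
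We call the rooted graph {\em sparse} if $\phi(W)>-1$ for all $W\subseteq U$. In
that case the integer $\phi(\emptyset)$ is non-negative, that is, $x$ is adjacent
to at most $s$ anchors.

Let $\kappa(W,W')$ be the number of edges between $W\setminus W'$ and
$W'\setminus W$. By comparing the contribution of each vertex and each edge, we
get
\begin{equation}\label{SUB}
\phi(W\cup W')+\phi(W\cap W')=\phi(W)+\phi(W')-\kappa(W,W').
\end{equation}

\begin{defn}
{\rm Let $S\subseteq U\cup B$. A non-empty set $T\subseteq S\setminus B$ is {\em
braced in $S$} if every non-empty $T'\subseteq T$ meets at least $q|T'|+1$ edges
of $H[T\cup(S\cap B)]$. The set $S$ is {\em loose} if $|S\cap B|\leq s$ and no
set is braced in $S$. A {\em solution} of $(H,B,x)$ is a set $C$ such that
$x\in C\subseteq U\cup\{x\}$ and $N(C)$ is loose.}
\end{defn}

Subsets of loose sets are clearly loose.

\begin{lemma}\label{LOOSE}
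If $S$ is loose, then $H[S]$ has no $q$-braced subgraph.
\end{lemma}

\begin{pf}
Such a subgraph $K$ would have more than $s$ vertices. So $V(K)\setminus B$ would
be non-empty, and it would be braced in $S$.
\end{pf}

We shall show that every sparse rooted graph has a solution. For the next three
lemmas, suppose that $(H,B,x)$ is a counterexample with as few free vertices as
possible.

\begin{lemma}\label{GAP}
We have $\phi(W)\geq0$ for every proper subset $W$ of $U$.
\end{lemma}

\begin{pf}
Suppose $\phi(W)<0$. Then $W\neq\emptyset$. The rooted graph induced on
$W\cup\{x\}\cup B$ is sparse and has fewer free vertices, so it has a solution
$C_0$. Let $S_0$ be the neighbourhood of $C_0$ in this graph, and put
$D_0=(W\cup B)\setminus(C_0\cup S_0)$.

We form a new rooted graph $(H',B',x')$. Its set of free vertices is
$U'=U\setminus W$, and $H'[U']=H[U']$. Its anchors are new vertices
$b_1,\dots,b_s,z$, and $x'$ is adjacent to $b_1,\dots,b_s$. A vertex $u\in U'$ is
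joined
\begin{itemize}
\item to $x'$, if it has a neighbour in $C_0$;
\item to $z$, if it has a neighbour in $D_0$;
\item to $b_i$, if it has at least $i$ neighbours in $S_0$.
\end{itemize}
So $u$ has no more neighbours in $B'\cup\{x'\}$ than it had in
$W\cup\{x\}\cup B$. The potential $\phi'$ of the new graph therefore satisfies
$$
\phi'(W')\geq\phi(W\cup W')-\phi(W)>-1\qquad\mbox{for all }W'\subseteq U'.
$$
As $|U'|<|U|$, the new graph has a solution $C'$. Its neighbourhood contains
$b_1,\dots,b_s$ and is loose. Hence it equals $S_1\cup\{b_1,\dots,b_s\}$ for some
$S_1\subseteq U'$. In particular, no vertex of $C'\setminus\{x'\}$ has a
neighbour in $D_0$.

Put $C=C_0\cup(C'\setminus\{x'\})$ and $S=S_0\cup S_1$. In $H$ we have
$N(C)\subseteq S$, so we reach a contradiction once we show that $S$ is loose.
Certainly $|S\cap B|=|S_0\cap B|\leq s$. Suppose that $T$ is braced in $S$. Since
$S_0$ is loose, $T_1=T\cap S_1$ is non-empty.

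No vertex $u\in S_1$ has $s$ or more neighbours in $S_0$. Otherwise, as
$s\geq q+1$, the set $\{u\}$ would be braced in $S_1\cup\{b_1,\dots,b_s\}$. So
each $u\in S_1$ has exactly as many neighbours among the $b_i$ as in $S_0$. It
follows that each subset of $T_1$ meets at least as many edges in
$H'[T_1\cup\{b_1,\dots,b_s\}]$ as in $H[T\cup(S\cap B)]$. Thus $T_1$ is braced in
$S_1\cup\{b_1,\dots,b_s\}$, which is impossible.
\end{pf}

Let $y$ be a free neighbour of $x$. For $y\in W\subseteq U$, let $c_y(W)$ be the
number of common neighbours of $x$ and $y$ in $W\cup B$, and put
$$
\psi_y(W)=\phi(W)+c_y(W).
$$
Among the sets $W\ni y$ which minimise $\psi_y$, choose one of least size and
call it $W_y$.

\begin{lemma}\label{CON}
For every free neighbour $y$ of $x$, we have $\psi_y(W_y)\leq q$.
\end{lemma}

\begin{pf}
Contract the edge $xy$ to the vertex $x$, and merge parallel edges. If $C$ were a
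solution of the resulting rooted graph, then $C\cup\{y\}$ would be a solution of
$(H,B,x)$, with the same neighbourhood. So, by minimality, the resulting graph is
not sparse. For $W\ni y$, the contraction removes one free vertex and $1+c_y(W)$
edges from $W\cup\{x\}\cup B$. Hence the new potential of $W\setminus\{y\}$ is
$\psi_y(W)-q-1$. This is at most $-1$ for some $W$.
\end{pf}

\begin{lemma}\label{NEST}
Let $y$, $y'$ be free neighbours of $x$. If $y\in W_{y'}$ and $y'\notin W_y$,
then $W_y$ is a proper subset of $W_{y'}$.
\end{lemma}

\begin{pf}
Write $W=W_y$ and $W'=W_{y'}$. We have $c_y(W\cap W')\leq c_y(W)$. Since
$y'\in W'\setminus W$, we also have
$c_{y'}(W\cup W')\leq c_{y'}(W')+\kappa(W,W')$. Adding these inequalities to
(\ref{SUB}) gives
$$
\psi_y(W\cap W')+\psi_{y'}(W\cup W')\leq\psi_y(W)+\psi_{y'}(W').
$$
As $W'$ minimises $\psi_{y'}$, we get $\psi_y(W\cap W')\leq\psi_y(W)$. The choice
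of $W$ now gives $W\subseteq W'$. The inclusion is proper because of $y'$.
\end{pf}

\begin{prop}\label{MAIN}
Every sparse rooted graph has a solution.
\end{prop}

\begin{pf}
Take a minimal counterexample as above. The set $N(x)$ is not loose, since
otherwise $\{x\}$ would be a solution. It contains at most $s$ anchors, so some
set $T$ is braced in $N(x)$.

We choose vertices $y_1,y_2,\ldots$ of $T$ in turn, writing $W_i=W_{y_i}$,
$Z_0=\emptyset$ and $Z_i=W_1\cup\dots\cup W_i$. As long as
$T\not\subseteq Z_{i-1}$, let $y_i$ be a vertex $y\in T\setminus Z_{i-1}$ for
which $|W_y|$ is largest. The process stops with $T\subseteq Z_t$ for some
$t\geq1$. For $i<j$ we have $y_j\notin W_i$ and $|W_j|\leq|W_i|$, so Lemma
\ref{NEST} gives $y_i\notin W_j$. Thus $W_i$ is the only one of the chosen sets
which contains $y_i$.

Put $c_i=c_{y_i}(W_i)$ and $\kappa_i=\kappa(Z_{i-1},W_i)$, so that $\kappa_1=0$.
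The set $Z_{i-1}\cap W_i$ misses $y_i$. Hence its potential is non-negative, by
Lemma \ref{GAP}. Applying (\ref{SUB}) for $i=2,\dots,t$, and then Lemma
\ref{CON}, we obtain
\begin{equation}\label{SUM}
\phi(Z_t)\leq\sum_{i=1}^t\bigl(\phi(W_i)-\kappa_i\bigr)
\leq qt-\sum_{i=1}^t(c_i+\kappa_i).
\end{equation}

Consider an edge $y_iv$ with $v\in T\cup(N(x)\cap B)$. If $v\in W_i\cup B$, then
$v$ is counted by $c_i$. Otherwise let $j$ be the first index with $v\in W_j$, so
that $j\neq i$. If $j<i$, the edge is counted by $\kappa_i$. If $j>i$, it is
counted by $\kappa_j$. So the last sum in (\ref{SUM}) is at least the number of
edges of $H[T\cup(N(x)\cap B)]$ which meet $\{y_1,\dots,y_t\}$. Since $T$ is
braced, this number is at least $qt+1$. Therefore $\phi(Z_t)\leq-1$, contrary to
sparseness.
\end{pf}

\section{Separating two prescribed vertices}

\begin{theo}\label{SEP}
Let $x$, $z$ be distinct vertices of a graph $G$, and let $q\geq0$. Suppose that
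$$
e(W\cup\{x,z\})<(q+2)|W|+1\qquad\mbox{for all }W\subseteq V(G)\setminus\{x,z\}.
$$
Then $x$ and $z$ are separated by a set $S\subseteq V(G)\setminus\{x,z\}$ such
that $G[S]$ has no $q$-braced subgraph. For $q=q_k$, this set is $k$-degenerate.
\end{theo}

\begin{pf}
Choose $s$ so that $(q,s)$ is suitable. Add new vertices $b_1,\dots,b_s$ adjacent
only to $x$, and take $B=\{z,b_1,\dots,b_s\}$. The hypothesis says that this
rooted graph is sparse. Let $C$ be a solution. The loose set $N(C)$ contains all
the $b_i$, so it does not contain $z$. Hence $S=N(C)\setminus B$ separates $x$
from $z$ in $G$. Now apply Lemmas \ref{LOOSE} and \ref{BR}\,$(a)$.
\end{pf}

For every $k$, the constant $q_k+2$ is best possible.

\begin{exam}\label{EX}
{\rm Start with a single edge $xz$, and perform the following operation at least
once. Choose an edge $uv$ which does not lie inside a previously inserted clique.
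Delete it, and insert a new clique on $k+2$ vertices, all joined to $u$ and $v$.
(Compare Ore's composition in \cite{ky}.)

A set containing $j\geq1$ of the new vertices gains at most
$\binom j2+2j-1\leq(q_k+2)j$ edges in this step. So the resulting graph satisfies
$e(W\cup\{x,z\})\leq(q_k+2)|W|+1$ for all $W\subseteq V(G)\setminus\{x,z\}$, and
$x$, $z$ are not adjacent. It therefore satisfies the hypothesis of Theorem
\ref{SEP} for every $q>q_k$.

Suppose that a $k$-degenerate set $S$ separates $x$ from $z$. Call a pair of
vertices {\em split} if they lie in different components of $G-S$. If a deleted
edge $uv$ is split, take a vertex $w\notin S$ in the clique which replaced it.
Then $wu$ or $wv$ is split. Starting from $xz$ and repeating this, we arrive at
an edge of $G$ which is split. This is absurd.}
\end{exam}

\section{$(q+2)$-rigidity of graphs with $q$-braced cuts}

\begin{theo}\label{RIG}
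Let $(q,s)$ be suitable, and suppose that every cut of $G$ contains a $q$-braced
subgraph. Then every non-empty set $A$ which misses at least $s+1$ vertices of
$G$ satisfies
$$
m(A)\geq(q+2)(|A|-1)+s+1.
$$
In particular, $G$ is $(q+2,s+1)$-rigid.
\end{theo}

\begin{pf}
The last statement follows from the inequality, since $s+1\geq q+2$. We prove the
inequality by induction on $|A|$.

Put $B=V(G)\setminus A$ and choose $x\in A$. If $(G,B,x)$ had a solution $C$,
then $N(C)$ would miss a vertex of $B$. It would thus be a cut, and by Lemma
\ref{LOOSE} it would contain no $q$-braced subgraph. So, by Proposition
\ref{MAIN}, $(G,B,x)$ is not sparse. That is, there is a set $Y$ with
$x\in Y\subseteq A$ and
$$
e(Y\cup B)-e(B)\geq(q+2)(|Y|-1)+s+1.
$$
The edges counted here meet $A$ but not $A\setminus Y$. By induction (or
trivially, if $Y=A$), at least $(q+2)|A\setminus Y|$ further edges meet
$A\setminus Y$. Adding the two counts completes the proof.
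\end{pf}

\begin{theo}\label{LBT}
Let $G$ be a graph with $n$ vertices.
\begin{enumerate}
\item[$(a)$] If $n\geq k+3$ and $G$ has no $k$-degenerate cut, then $G$ has at
least
$$
\left(\frac{k+5}{2}-\frac1{k+2}\right)(n-k-3)+3k+3
$$
edges. In particular, if $n\geq4$ and $G$ has fewer than $(8n-14)/3$ edges, then
$G$ has a forest cut.
\item[$(b)$] Let $n\geq4$ and $3\leq g\leq\infty$. If $G$ has fewer than
$(3-1/g)(n-4)+6$ edges, then $G$ has a cut in which each component contains at
most one cycle, and every cycle has length less than $g$.
\end{enumerate}
\end{theo}

\begin{pf}
$(a)$ First we find two adjacent vertices with $k$ common neighbours. This is
trivial if $G$ is complete. Otherwise $N(x)$ is a cut for some vertex $x$, so it
contains a subgraph of minimum degree at least $k+1$. Take $x$ and any vertex of
this subgraph. In either case we obtain a set $B$ with $|B|=k+2$ and
$e(B)\geq2k+1$. By Lemma \ref{BR}\,$(a)$, Theorem \ref{RIG} applies with
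$(q,s)=(q_k,k+1)$. It shows that at least $(q_k+2)(n-k-3)+k+2$ edges meet
$V(G)\setminus B$. Add these to $e(B)$.

$(b)$ Suppose there is no such cut, and put $q=1-1/g$. By Lemma
\ref{BR}\,$(b),(c)$, every cut contains a $q$-braced subgraph. Also $G$ has no
forest cut, so it contains a triangle, as in $(a)$. Theorem \ref{RIG} with $s=2$
shows that at least $(q+2)(n-4)+3$ edges lie outside this triangle. This
contradicts the hypothesis.
\end{pf}

\begin{remark}
{\rm For $k=0$, part $(a)$ is the theorem of Chen and Yu. For $k=1$ and $n\geq5$,
it improves both bounds of \cite{bn}, since forests are bipartite. For $k=2$ it
gives $(13n-29)/4$. For $g=\infty$, the bound in $(b)$ is $3n-6$. Finally,
$5n/2<(8n-14)/3$ when $n\geq29$. So every graph of maximum degree at most five
with at least $29$ vertices has a forest cut.}
\end{remark}

\section{Gluing along a clique}

\begin{lemma}\label{GLUE}
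Let $V(G)=A\sqcup B$, where $A\neq\emptyset$ and $B$ is a clique. Let $G_t$ be
obtained from $t$ copies of $G$ by identifying their copies of $B$. Then every
cut of $G_t$ contains a copy of $G[N(C)]$ for some non-empty $C\subseteq A$. As
$t\to\infty$, the ratio of edges to vertices in $G_t$ tends to $m(A)/|A|$.
\end{lemma}

\begin{pf}
Let $S$ be a cut of $G_t$. At most one component of $G_t-S$ meets $B$. Any other
component lies in a single copy of $A$, and its neighbourhood lies in $S$. The
graph $G_t$ has $t|A|+|B|$ vertices and $t\,m(A)+e(B)$ edges.
\end{pf}

\begin{prop}\label{EQ}
Every graph without a $k$-degenerate cut is $(\lambda_k,k+2)$-rigid.
\end{prop}

\begin{pf}
Let $A$ be a non-empty set whose complement $B$ has at least $k+2$ vertices. For
non-empty $C\subseteq A$, the set $N(C)$ is either a cut or contains $B$. Add
edges to make $B$ a clique. This does not change $m(A)$, and now no such $N(C)$
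is $k$-degenerate. By Lemma \ref{GLUE}, no $G_t$ has a $k$-degenerate cut. Hence
$\lambda_k\leq m(A)/|A|$.
\end{pf}

\begin{remark}\label{GEN}
{\rm Two disjoint copies of $K_5$, joined by a perfect matching, form a graph
without a forest cut. Indeed, an induced forest has at most two vertices in each
copy, so it misses one of the five matching edges. But five bars cannot fix the
relative position of two rigid bodies in $\mathbb{R}^3$, which has six degrees of
freedom. So this graph is not generically rigid in $\mathbb{R}^3$.}
\end{remark}

Following \cite{ab}, let $\ell_k$ be defined like $\lambda_k$, but for cuts of
chromatic number less than $k$. A $k$-degenerate graph is $(k+1)$-colourable, so
$\lambda_k\leq\ell_{k+2}$.

\begin{prop}\label{UP}
For all $k\geq0$, we have $\ell_{k+2}\leq k/2+\sqrt{2k+4}+3/2$.
\end{prop}

\begin{pf}
Put $j=\lceil\sqrt{2k+4}\,\rceil$ and $a=\lceil(k+2)/j\rceil$. Let $A$ be a
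clique with $k+1+j$ vertices, and let $B$ be a disjoint clique with $a|A|$
vertices. Join each vertex of $A$ to $a$ vertices of $B$, using each vertex of
$B$ once.

Let $\emptyset\neq C\subseteq A$. If $|C|<j$, then $N(C)$ has at least $k+2$
vertices in $A$. Otherwise it has at least $k+2$ vertices in $B$. By Lemma
\ref{GLUE}, every cut of $G_t$ contains $K_{k+2}$. Therefore
$\ell_{k+2}\leq m(A)/|A|=(k+j)/2+a$, and this is at most the stated bound.
\end{pf}

\section{The threshold for large $k$}

Fix $0<\delta<1/100$, and put $r=\sqrt k$ and $M=\delta^{-2}$. In this section
$k$ is sufficiently large in terms of $\delta$, and $G$ is a graph with $n>k^2$
vertices and no $k$-degenerate cut. A {\em core} is a non-empty set of vertices
which induces a subgraph of minimum degree at least $k+1$.

The {\em excess} of a vertex is $\varepsilon(v)=\deg(v)-k$. Call $v$ {\em high}
if $\varepsilon(v)>Mr$, and {\em low} otherwise. If $C$ is a non-empty set of at
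most $5r$ low vertices, then $|C\cup N(C)|<n$. So $N(C)$ is a cut, and it
contains a core. In particular, all excesses are positive.

Give each vertex its excess as an initial charge. Each high vertex $h$ which has
low neighbours keeps $3r$, and divides the rest of its charge equally among them.
The amount which each of them receives is the {\em share} of $h$. It is at least
$$
(1-3\delta^2)\frac{\varepsilon(h)}{k+\varepsilon(h)}\geq\frac{M}{2r}.
$$
Let $\mu(v)$ be the final charge of $v$, and call $v$ {\em poor} if $\mu(v)<3r$.
A poor vertex is low, has excess less than $3r$, and has fewer than
$6k/M\leq\delta k$ high neighbours. For each poor vertex $v$, fix a core
$K_v\subseteq N(v)$, and let $P_v$ be the set of low vertices in $K_v$. Then
$$
|K_v|\leq k+3r,\qquad|K_v\setminus P_v|\leq\delta k,\qquad|P_v|\geq(1-\delta)k.
$$
Each vertex of $P_v$ has at most $Mr$ neighbours outside $K_v$.

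\begin{lemma}\label{LOC}
For every poor vertex $v$, the average of $\mu$ over $P_v$ is at least
$(1-12\delta)\,2\sqrt2\,r$.
\end{lemma}

\begin{pf}
Write $K=K_v$ and $P=P_v$. We may assume that the average is less than $3r$.
Since $\mu\geq\varepsilon$ on $P$, at most $3r|P|\leq4rk$ edges join $P$ to
vertices outside $K$. Let $K^+$ consist of $K$ and all vertices with at least
$\delta k$ neighbours in $P$. Then $|K^+\setminus K|\leq4r/\delta$. Hence a
vertex outside $K^+$ has at most $3\delta k$ neighbours in $K^+$. Call a vertex
outside $K^+$ {\em light} if it has at most $r/\delta$ neighbours in $P$. All but
at most $4\delta k$ of the vertices outside $K^+$ are light.

For $u\in P$, put $i(u)=|N(u)\cap K^+|-k\geq1$. Let $j$ be the least integer such
that $i(u)\leq j$ for at least $\delta|P|$ vertices $u\in P$. The average of $i$
over $P$ is at least $(1-\delta)j$, and it is less than $3r$. So
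$c=j+\lceil\delta r\rceil$ is at most $5r$. Choose $u_1,\dots,u_c$ from $P$,
uniformly and independently, and let $C$ be the set of chosen vertices. We claim
that the following hold with probability tending to $1$ as $k\to\infty$.
\begin{enumerate}
\item[(i)] The set $K^+\setminus C$ contains no core.
\item[(ii)] Every low vertex in $N(C)\setminus K^+$ has at most $k$ neighbours in
$N(C)$.
\end{enumerate}

For (i), note that the expected number of coincidences among the $u_i$ is at most
$c^2/|P|\leq50$. So, with probability tending to $1$, we have
$|C|\geq j+\delta r/2$. Each vertex of $C$ is adjacent to all but at most $3r$
vertices of $K$. Hence all but at most $30r/\delta$ vertices of $P$ have at least
$|C|-\delta r/2\geq j$ neighbours in $C$. It follows that at least $\delta k/2$
vertices of $P$ have at most $k$ neighbours in $K^+\setminus C$. A core in
$K^+\setminus C$ would avoid these vertices. It would thus have at most
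$|K^+|-\delta k/2<k$ vertices, which is impossible.

For (ii), let $w$ be a low vertex in $N(P)\setminus K^+$. There are at most $4rk$
choices for $w$, and $w$ has at least $(1-7\delta)k\geq k/2$ light neighbours.
Let $F$ be the number of its light neighbours outside $N(C)$. A light vertex lies
outside $N(C)$ with probability at least
$$
\left(1-\frac{2}{\delta r}\right)^{5r}\geq p:=\exp(-11/\delta).
$$
So the expectation of $F$ is at least $pk/2$. Changing one $u_i$ changes $F$ by
at most $Mr$. By the bounded differences inequality \cite{mc},
$$
\Pr(F\leq pk/4)\leq\exp\left(-\frac{2(pk/4)^2}{5r\,(Mr)^2}\right)
=\exp\left(-\frac{p^2r}{40M^2}\right).
$$
As $pk/4>Mr\geq\varepsilon(w)$, a union bound over $w$ gives (ii).

Suppose that (i) and (ii) hold, and let $R$ be a core in $N(C)$. By (i),
$R\setminus K^+$ is non-empty, and by (ii), all its vertices are high. Each of
them has at least $(1-3\delta)k$ neighbours in $R\setminus K^+$. So
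$R\setminus K^+$ contains at least $(1-7\delta)k$ light vertices. Let $h$ be one
of these. The low vertices of $R$ lie in $P\cup(K^+\setminus K)$, so $h$ has at
most $5r/\delta$ low neighbours in $R$. Hence $h$ has at least $k-5r/\delta$ high
neighbours, and at most
$$
\varepsilon(h)+5r/\delta\leq(1+5\delta)\varepsilon(h)
$$
low neighbours. Its share is therefore at least
$(1-3\delta^2)/(1+5\delta)\geq1-6\delta$.

Let $X$ be the set of all high vertices outside $K^+$ with share at least
$1-6\delta$, and put $f(u)=|N(u)\cap X|$. We have shown that
$f(u_1)+\dots+f(u_c)\geq(1-7\delta)k$ with probability at least $1-\delta$.
Taking expectations, we see that the average of $f$ over $P$ is at least
$(1-8\delta)k/c$.

For $u\in P$ we have $\varepsilon(u)\geq i(u)+f(u)$, and so
$\mu(u)\geq i(u)+(2-6\delta)f(u)$. Thus the average of $\mu$ over $P$ is at least
$$
(1-11\delta)\left(j+\frac{2k}{c}\right)
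\geq(1-11\delta)\left(c+\frac{2k}{c}-2\delta r\right)
\geq(1-12\delta)\,2\sqrt2\,r,
$$
where we used $c+2k/c\geq2\sqrt2\,r$.
\end{pf}

\begin{theo}\label{ASY}
As $k\to\infty$, both $\lambda_k$ and $\ell_k$ are equal to
$k/2+(1+o(1))\sqrt{2k}$.
\end{theo}

\begin{pf}
In view of Proposition \ref{UP}, only the lower bound for $\lambda_k$ is needed.
Let $G$ be as above. Choose a maximal set $I$ of poor vertices such that the sets
$P_v$, $v\in I$, are pairwise disjoint. Then $|I|\leq2n/k$.

Let $v'$ be a poor vertex which lies in none of these sets. By maximality,
$P_{v'}\cap P_v$ contains a vertex $w$ for some $v\in I$. This low vertex has
more than $k$ neighbours in each of $K_v$ and $K_{v'}$. Hence
$|K_v\cap K_{v'}|\geq k-Mr$, and so $v'$ has at least $k/2$ neighbours in $P_v$.
Also $v'\notin K_v$, since $v'$ is low. At most $Mr|P_v|\leq2Mrk$ edges join
$P_v$ to vertices outside $K_v$. So each $v\in I$ accounts for at most $4Mr$ such
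vertices $v'$, and there are at most $8Mn/r\leq\delta n$ of them in all.

These vertices have positive charge. Every other vertex outside the sets $P_v$,
$v\in I$, has charge at least $3r>2\sqrt2\,r$. By Lemma \ref{LOC}, the average
charge in $G$ is at least $(1-13\delta)\,2\sqrt2\,r$. This average equals the
average degree minus $k$. Hence
$\lambda_k\geq k/2+(1-13\delta)\sqrt{2k}$ for all large $k$. Since $\delta$ may
be taken arbitrarily small, the result follows.
\end{pf}

\section{Remaining lower bound problems}

\begin{conj}[Chernyshev, Rauch and Rautenbach \cite{crr}]\label{FCC}
A graph with $n\geq4$ vertices and no forest cut has at least $3n-6$ edges.
\end{conj}

\begin{remark}
{\rm Conjecture \ref{FCC} implies $\lambda_1\geq3$. By Proposition \ref{EQ}, this
in turn implies that every graph without a forest cut is $(3,3)$-rigid. Such a
graph contains a triangle when $n\geq4$, and rigidity then gives at least
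$3+3(n-3)$ edges. So the three statements are equivalent.

By Example \ref{EX}, the coefficient $8/3$ cannot be improved in Theorem
\ref{SEP}, where the two vertices to be separated are given in advance. The
graphs in that example do have forest cuts, such as the two ends of the edge
deleted last. This suggests that a proof of the conjecture will have to exploit
the choice of the vertex $x$ in the proof of Theorem \ref{RIG}.}
\end{remark}

\begin{remark}
{\rm Taking $G=K_{k+3}$ in Proposition \ref{EQ} gives $\lambda_k\leq k+2$. This
is the coefficient in the lower bound theorem for normal
$(k+1)$-pseudomanifolds. It is not attained for $k=3$. In the proof of
Proposition \ref{UP}, take $|A|=7$, and give six vertices of $A$ two private
neighbours in $B$, and the seventh one. Every $N(C)$ then contains $K_5$, while
$m(A)=34$. Together with Theorem \ref{LBT}, this gives
$$
\frac83\leq\lambda_1\leq3,\qquad\frac{13}4\leq\lambda_2\leq4,\qquad
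\frac{19}5\leq\lambda_3\leq\frac{34}7.
$$
So $k=1$ and $k=2$ are the first cases in which we do not know whether
$\lambda_k=k+2$.}
\end{remark}

\end{document}
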